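# A short heat-flow proof of the bulk asymptotics for characteristic polynomials of Hermitian Wigner matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** T. Shcherbina proved that, in the bulk, the expected product of $2m$ characteristic polynomials of a Hermitian Wigner matrix behaves as for the GUE, up to an explicit factor depending on the fourth cumulant. We give a short, self-contained proof. A heat operator removes the Gaussian part of the matrix exactly. What remains is asymptotically a sum over matchings, and Laplace's method finishes the argument. The proof uses no Grassmann variables, auxiliary fields or unitary group integrals, and it does not need the entries to be symmetrically distributed.

## 1. The result

Let $H=n^{-1/2}W$, where $W$ is an $n\times n$ Hermitian matrix whose entries $W_{jk}$, $j\le k$, are independent. The entries above the diagonal are copies of a complex random variable $X$, and the diagonal entries are copies of a real random variable $Y$. Fix $m\ge1$ and assume
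$$
\mathbf EX=\mathbf EX^2=\mathbf EY=0,\qquad \mathbf E|X|^2=\mathbf EY^2=1,\qquad \mathbf E|X|^{4m}+\mathbf E|Y|^{2m}<\infty .
$$
Put $\kappa=\frac12(\mathbf E|X|^4-2)$. Shcherbina's setting [S] is the special case in which the laws are symmetric and $\Re X,\Im X$ are i.i.d. with fourth moment $\mu_4$. Then $\kappa=\mu_4-3/4$ is her $\kappa_4$.

Write $N=2m$ and $\Delta(x)=\prod_{a<b}(x_b-x_a)$. Fix $\lambda_0\in(-2,2)$, let $\rho=\frac1{2\pi}\sqrt{4-\lambda_0^2}$, and define
$$
F_{2m}(\lambda)=\mathbf E\prod_{a=1}^{N}\det(\lambda_a-H),\qquad
A_n(\xi)=\exp\Big\{\frac{mn}2(\lambda_0^2-2)+\frac{\lambda_0}{2\rho}\sum_{a=1}^N\xi_a\Big\},
$$
$$
S_m(\xi)=\frac{1}{\Delta(\xi_1,\dots,\xi_m)\,\Delta(\xi_{m+1},\dots,\xi_{2m})}
\det\left[\frac{\sin\pi(\xi_j-\xi_{m+k})}{\pi(\xi_j-\xi_{m+k})}\right]_{j,k=1}^m .
$$
At coinciding arguments, $S_m$ is defined by continuity. A scalar added to a vector is added to each coordinate.

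**Theorem.** *As $n\to\infty$, uniformly for $\xi$ in compact subsets of $\mathbb C^{2m}$,*
$$
\frac{F_{2m}(\lambda_0+\xi/(n\rho))}{(2\pi)^m(n\rho)^{m^2}A_n(\xi)}\longrightarrow
\exp\Big\{m\kappa+\binom m2\kappa(\lambda_0^2-2)^2\Big\}\,S_m(\xi).\tag{1}
$$
*Consequently, with $D^{(n)}(x)=(n\rho)^{-1}F_2\big(\lambda_0+\frac x{n\rho},\lambda_0+\frac x{n\rho}\big)$, uniformly on compact subsets of $\mathbb R^{2m}$,*
$$
\frac{F_{2m}(\lambda_0+\xi/(n\rho))}{(n\rho)^{m^2}\prod_{a=1}^{2m}\sqrt{D^{(n)}(\xi_a)}}\longrightarrow
\exp\Big\{\frac{m(m-1)}2\kappa(\lambda_0^2-2)^2\Big\}\,S_m(\xi).\tag{2}
$$

Formula (2) is Theorem 1 of [S], with one constant corrected. The arXiv text of [S] has an extra factor $\pi^{-2m(m-1)}$ on the right. An independent exact GUE computation in Section 6 confirms that this factor should be absent.

### Previous results

For the GUE and other unitarily invariant ensembles, the limit $S_m$ was obtained with orthogonal polynomials by Brézin and Hikami [BH1] and by Strahov and Fyodorov [SF]. For Wigner matrices, Götze and Kösters [GK] proved the case $m=1$ using an exact generating function.

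To my knowledge, the only previous proof for general $m$ is Shcherbina's. It writes the determinants as Grassmann integrals and introduces auxiliary Gaussian variables for every even cumulant up to order $4m$. It truncates and integrates out the higher auxiliary variables, applies the Harish-Chandra–Itzykson–Zuber formula, and ends with a high-order saddle-point expansion. Afanasiev [A] adapted this method to sparse matrices, organising the auxiliary variables by exterior algebra.

### What is new

The new step is to apply the Gaussian heat flow *backwards* to the law of an arbitrary Wigner matrix. The outcome need not be a probability law, but it is a linear functional on polynomials. Under this functional the entries are still independent, and their first and second moments vanish. One counting argument (Lemma 2) then treats all higher moments at once. The remaining integral is needed only to leading order. The argument also removes the symmetry assumption of [S], and it covers complex and coinciding $\xi_a$ with no extra work.

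Several ingredients are known, and we prove them in the form needed.

- The differential identity in Lemma 1 is the infinitesimal form of the GUE duality with external source [BH2]. Deriving such dualities by matching two Laplacians is the approach of Desrosiers [D, §4.1]; see also [G].
- Expanding $\det(1-uH)$ coefficient by coefficient is in the spirit of [BCG]. Koehler and Leung [KL] use a related resummation over matchings for Wigner matrices outside the spectrum.
- Lemma 3(b) is a case of a known generalisation of Cauchy's determinant [IOTZ].
- The contour in Section 5 is the classical one for Hermite polynomials, also used in [S].

Below, $C$ and $c$ denote positive constants independent of $n$.

## 2. Removing the Gaussian part

Let $h=(h_{jk})$ be a matrix of $n^2$ commuting indeterminates. Put $\partial_{jk}=\partial/\partial h_{jk}$ and $\Box=\sum_{j,k}\partial_{jk}\partial_{kj}$. For a polynomial $f$ of degree at most $N$ in each $h_{jk}$, define
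$$
L(f)=\mathbf E\big[(e^{-\Box/2n}f)(H)\big].
$$
The exponential series terminates, and the expectation exists by the moment assumptions. Define the symmetric polynomials
$$
r_n(u)=L\Big(\prod_{a=1}^N\det(1-u_ah)\Big),\qquad
R_n(z)=L\Big(\prod_{a=1}^N\det(z_a-h)\Big)=r_n(1/z)\prod_{a=1}^N z_a^n,
$$
where $1/z=(1/z_1,\dots,1/z_N)$. Let $\nabla^2$ be the Laplacian in the $N$ spectral variables.

**Lemma 1.** $\ \Delta\cdot F_{2m}=e^{-\nabla^2/2n}(\Delta\cdot R_n)$.

*Proof.* Let $\Psi=\Delta(x)\prod_a\det(x_a-h)$. Work at a generic point and put $G_a=(x_a-h)^{-1}$. From
$$\partial_{jk}\Psi=-\Psi\sum_a(G_a)_{kj},\qquad \partial_{kj}(G_a)_{kj}=(G_a)_{kk}(G_a)_{jj},$$
we get
$$
\frac{\Box\Psi}{\Psi}=\sum_{a,b}\operatorname{tr}G_aG_b-\sum_a(\operatorname{tr}G_a)^2 .
$$
We have $\nabla^2\Delta=0$, because this polynomial is antisymmetric and has lower degree than $\Delta$. The product rule therefore gives
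$$
\frac{\nabla^2\Psi}{\Psi}=\sum_a\big[(\operatorname{tr}G_a)^2-\operatorname{tr}G_a^2\big]+\sum_{a\ne b}\frac{\operatorname{tr}G_a-\operatorname{tr}G_b}{x_a-x_b}.
$$
Since $G_a-G_b=-(x_a-x_b)G_aG_b$, we obtain the polynomial identity $\Box\Psi=-\nabla^2\Psi$.

The two operators commute, so $e^{-\Box/2n}\Psi=e^{\nabla^2/2n}\Psi$. Setting $h=H$ and taking expectations gives $\Delta\cdot R_n=e^{\nabla^2/2n}(\Delta\cdot F_{2m})$. Now apply $e^{-\nabla^2/2n}$ to both sides. ∎

## 3. Only matchings remain

**Lemma 2.** *Locally uniformly on $\mathbb C^N$,*
$$
r_n(u)\longrightarrow r(u):=\exp\Big\{\kappa\sum_{a<b}u_a^2u_b^2\Big\}.
$$
*Moreover, $|R_n(z)|\le C\prod_a\max(|z_a|,\tfrac12)^n$ for all $n$ and all $z\in\mathbb C^N$.*

*Proof.* We have $\Box/2=\sum_{j<k}\partial_{jk}\partial_{kj}+\frac12\sum_j\partial_{jj}^2$, and the entries are independent. Hence the value of $L$ on a monomial factorises over the sets $\{j,k\}$, where $j=k$ is allowed. A factor of degree $d$ equals $n^{-d/2}$ times a number from a fixed finite list.

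All factors of degree 1 or 2 vanish. Indeed, $L(h_{jk})=0$ and $L(h_{jk}h_{kj})=\frac1n-\frac1n=0$ for all $j,k$, and $L(h_{jk}^2)=0$ for $j\neq k$. We also have
$$
L(h_{jk}^2h_{kj}^2)=\frac{\mathbf E|X|^4-4+2}{n^2}=\frac{2\kappa}{n^2}\qquad(j\ne k).\tag{3}
$$

*Diagrams.* Expand each determinant as
$$
\det(1-u_ah)=\sum_{V_a\subset\{1,\dots,n\}}\ \sum_{\sigma_a\in\operatorname{Sym}(V_a)}(-u_a)^{|V_a|}\operatorname{sgn}(\sigma_a)\prod_{j\in V_a}h_{j\sigma_a(j)} .
$$
Represent a term of the product over $a$ by its *diagram*, which has an arrow $j\to\sigma_a(j)$ of colour $a$ for each $j\in V_a$. Its *vertices* are the elements of $\bigcup_a V_a$. Its *edges* are the sets $\{j,k\}$, loops included, that carry an arrow. After applying $L$, only diagrams with at least three arrows on every edge survive.

Consider such a diagram with $M\geq1$ arrows, $v$ vertices and $\ell$ edges. It contributes a monomial of degree $M$ in $u$, with coefficient at most $C^Mn^{-M/2}$ in modulus. A vertex lying in exactly $d$ of the sets $V_a$ has $d$ outgoing and $d$ incoming arrows. At least three arrows touch it, so $2\le d\le N$. Hence
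$$
\ell\le M/3,\qquad M/N\le v\le M/2 .\tag{4}
$$

*A uniform bound.* To specify a diagram, choose its vertices, its edges, and a subset of the at most $2N$ possible coloured arrows on each edge. So there are at most $\binom nv\binom{v^2}{\ell}4^{N\ell}$ diagrams with given $M,v,\ell$. Using $1/k!\le e^vv^{-k}$, then $v\le n$ and (4), we find
$$
\binom nv\binom{v^2}\ell\le e^{2v}\Big(\frac nv\Big)^{v}v^{\ell}\le e^{M}\Big(\frac nv\Big)^{M/2}v^{M/3}\le e^Mn^{M/2}\Big(\frac MN\Big)^{-M/6}.
$$
There are at most $M^2$ pairs $(v,\ell)$. Writing $r_n(u)=\sum_\alpha c_{n,\alpha}u^\alpha$, we conclude that
$$
\sum_{|\alpha|=M}|c_{n,\alpha}|\le C^MM^{-M/6}\qquad\text{for all }n,M\ge1.\tag{5}
$$
Now $R_n(z)=\sum_\alpha c_{n,\alpha}\prod_az_a^{n-\alpha_a}$ with $0\le\alpha_a\le n$, and $|z_a|^{n-\alpha_a}\le2^{\alpha_a}\max(|z_a|,\frac12)^n$. Thus (5) gives the bound on $R_n$. It also reduces the convergence of $r_n$ to that of each homogeneous part.

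*The limit.* Fix $M$. Diagrams with $v$ vertices contribute $O(n^{v-M/2})$ in total, so only $v=M/2$ matters. In that case every vertex has $d=2$. At most four arrows touch it, so it lies on exactly one edge. This edge is not a loop, since a loop would carry at most two arrows.

The edges therefore form a matching, each edge carries two transpositions of distinct colours $a<b$, and $M=4\ell$. By (3), these diagrams contribute
$$
\frac{n(n-1)\cdots(n-2\ell+1)}{2^\ell\,\ell!}\Big(\frac{2\kappa}{n^2}\sum_{a<b}u_a^2u_b^2\Big)^\ell\longrightarrow\frac1{\ell!}\Big(\kappa\sum_{a<b}u_a^2u_b^2\Big)^\ell .
$$
Summing over $\ell\geq0$ gives $r(u)$. ∎

## 4. The sine determinant

Write $\lambda_0=2\cos\theta$ with $0<\theta<\pi$, and put $\tau=\sin\theta=\pi\rho$ and $g=\prod_{k=0}^{m-1}k!$. Let $t^*=(\tau,\dots,\tau,-\tau,\dots,-\tau)$, with $m$ entries of each sign. Define
$$
J(y,t)=\frac{\det[e^{iy_at_b}]_{a,b=1}^N}{\Delta(y)\,\Delta(it)} .
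$$

**Lemma 3.** *(a) $J$ extends continuously to $\mathbb C^N\times\mathbb R^N$, and $|J(y,t)|\le Ce^{C|t|}$ for $y$ in a bounded set.*

*(b) $\ g^2(2\tau)^{m^2}J(\xi/\rho,t^*)=(2\pi)^m\rho^{m^2}S_m(\xi)$.*

*Proof.* (a) By row and column operations, $J$ is the determinant whose $(a,b)$ entry is the divided difference of $e^{ys}$ at $y_1,\dots,y_a$ in $y$ and at $it_1,\dots,it_b$ in $s$. By the Hermite–Genocchi formula, a divided difference of order $k$ of an entire function $f$ is the average of $f^{(k)}/k!$ over convex combinations of the nodes, with weights uniform on the simplex. Both claims follow.

(b) By continuity, we may assume that $y=\xi/\rho$ has distinct coordinates. Letting $t\to t^*$ in the definition of $J$ gives
$$
g^2(-2i\tau)^{m^2}J(y,t^*)=\frac{B}{\Delta(y)},\qquad
B=\det\big[\,y_a^ke^{i\tau y_a}\ \big|\ y_a^ke^{-i\tau y_a}\,\big]_{1\le a\le N,\ 0\le k<m}.\tag{6}
$$
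Write $y=(x,x')$ with $x,x'\in\mathbb C^m$. In both blocks of columns, replace the monomials by the Lagrange polynomials $q_k(\zeta)=\prod_{l\ne k}\frac{\zeta-x'_l}{x'_k-x'_l}$. This extracts a factor $\Delta(x')^2$ and turns the two lower $m\times m$ blocks into $\operatorname{diag}(e^{\pm i\tau x'_k})$. Hence
$$
\begin{aligned}
B&=\Delta(x')^2\det\big[2i\,q_k(x_j)\sin\tau(x_j-x'_k)\big]_{j,k=1}^m\\
&=(-1)^{m(m-1)/2}(2i)^m\prod_{j,k}(x_j-x'_k)\cdot\det\Big[\frac{\sin\tau(x_j-x'_k)}{x_j-x'_k}\Big]_{j,k=1}^m.
\end{aligned}
$$
Divide by $\Delta(y)=(-1)^{m^2}\Delta(x)\Delta(x')\prod_{j,k}(x_j-x'_k)$, and substitute $y=\xi/\rho$ and $\tau=\pi\rho$. This gives $B/\Delta(y)=(-i)^{m^2}(2\pi)^m\rho^{m^2}S_m(\xi)$. Now use (6). ∎

## 5. Proof of the theorem

**An exact formula.** Let $z=z(t)=\lambda_0/2-it$ for $t\in\mathbb R$. For a polynomial $f$ in one variable and $\lambda\in\mathbb C$, the Gaussian moment formula and a shift of contour give
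$$
(e^{-\partial^2/2n}f)(\lambda)=\sqrt{\frac n{2\pi}}\int_{\mathbb R} f(\lambda-it)e^{-nt^2/2}\,dt=\sqrt{\frac n{2\pi}}\int_{\mathbb R} f(z)e^{n(z-\lambda)^2/2}\,dt .\tag{7}
$$
Take $\lambda_a=\lambda_0+y_a/n$ with $y=\xi/\rho$, and write $z_a=z(t_a)$. Since $z_a-\lambda_0=-\bar z_a$,
$$
\frac n2(z_a-\lambda_a)^2=\frac n2\bar z_a^2+\frac{\lambda_0y_a}2+iy_at_a+\frac{y_a^2}{2n}.
$$
Define $w(t)=z\,e^{\bar z^2/2-(\lambda_0^2-2)/4}$ and the symmetric function
$$
U_n(t)=R_n(z)\prod_ae^{n\bar z_a^2/2-n(\lambda_0^2-2)/4}=r_n(1/z)\prod_aw(t_a)^n ,
$$
where the second form is valid when no $z_a$ vanishes. Applying (7) in each variable of Lemma 1 gives
$$
n^{-m(2m-1)}\Delta(y)F_{2m}(\lambda)=\Big(\frac n{2\pi}\Big)^mA_n(\xi)\,e^{\sum y_a^2/2n}\int_{\mathbb R^N}e^{i\sum y_at_a}\,\Delta(-it)\,U_n(t)\,dt .
$$
The factor $\Delta(-it)U_n(t)$ is antisymmetric, so we may replace $e^{i\sum y_at_a}$ by $\det[e^{iy_at_b}]/N!$. Since $\Delta(it)\Delta(-it)=\Delta(t)^2$, we obtain
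$$
\frac{F_{2m}(\lambda)}{n^{m^2}A_n(\xi)}=\frac{e^{\sum y_a^2/2n}}{(2\pi)^m}\,I_n,\qquad
I_n=\frac{n^{m^2}}{N!}\int_{\mathbb R^N}J(y,t)\,U_n(t)\,\Delta(t)^2\,dt .\tag{8}
$$
By continuity, (8) holds also when some of the $y_a$ coincide.

**The two saddle points.** We have $z(\pm\tau)=e^{\mp i\theta}$, and direct computation gives
$$
|w|=|z|e^{(1-|z|^2)/2},\qquad w(-t)=\overline{w(t)},\qquad \frac{w'}w=i\Big(\bar z-\frac1z\Big),\qquad\Big(\frac{w'}w\Big)'=\frac1{z^{2}}-1 .
$$
Thus $w(\tau)w(-\tau)=1$ and $w'(\pm\tau)=0$. By Taylor's formula, for fixed $s$,
$$
\Big(\frac{w(\pm\tau+s/\sqrt n)}{w(\pm\tau)}\Big)^n\longrightarrow e^{-\gamma_\pm s^2/2},\qquad \gamma_\pm=1-e^{\pm2i\theta}.\tag{9}
$$
The numbers $\gamma_\pm$ are complex conjugates, with real part $2\tau^2>0$ and modulus $2\tau$.

Next consider the continuous even function
$$\phi(t)=\tfrac12(|z|^2-1)-\log\max(|z|,\tfrac12).$$
It is positive except at $t=\pm\tau$, because $\frac12(x^2-1)>\log x$ for $0<x\ne1$ and $\log2>\frac12$. At $\pm\tau$ it vanishes and has second derivative $2\tau^2$. At infinity, $\phi(t)\sim t^2/2$. Hence $\phi(t)\ge c(|t|-\tau)^2$, and Lemma 2 gives
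$$
|U_n(t)|\le Ce^{-n\sum_a\phi(t_a)}\le Ce^{-cn\sum_a(|t_a|-\tau)^2}\qquad(t\in\mathbb R^N).\tag{10}
$$

**The limit.** To prove locally uniform convergence, it suffices to let $y$ vary with $n$ along an arbitrary convergent sequence. We denote its limit again by $y=\xi/\rho$.

Split the integral $I_n$ into orthants. By symmetry, it is enough to take, for $0\le p\le N$, the orthant where exactly $t_1,\dots,t_p$ are positive, counted $\binom Np$ times. There substitute $t_a=\pm\tau+s_a/\sqrt n$, using the sign of $t_a$. Since $\frac12\big(p^2+(N-p)^2\big)=m^2+(p-m)^2$,
$$
n^{m^2}\Delta(t)^2\,dt=n^{-(p-m)^2}\,\Delta(s_1,\dots,s_p)^2\,\Delta(s_{p+1},\dots,s_N)^2\prod_{a\le p<b}(t_a-t_b)^2\,ds .
$$
By (10) and Lemma 3(a), the new integrand is bounded in modulus by $Cn^{-(p-m)^2}e^{C|s|-c|s|^2}$. So the terms with $p\ne m$ tend to zero, and dominated convergence applies to the term $p=m$.

In that term the phases cancel, because $w(\tau)^{mn}w(-\tau)^{mn}=1$. Put $u_a^*=1/z(t_a^*)$. By (9) and Lemma 2,
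$$
I_n\longrightarrow J(y,t^*)\,r(u^*)\,\frac{(2\tau)^{2m^2}}{(m!)^2}\,\Big|\int_{\mathbb R^m}\Delta(s)^2e^{-\gamma_+|s|^2/2}\,ds\Big|^2 .
$$
We now use the standard Gaussian integral
$$
\int_{\mathbb R^m}\Delta(s)^2e^{-\gamma|s|^2/2}\,ds=(2\pi)^{m/2}\,m!\,g\,\gamma^{-m^2/2}\qquad(\Re\gamma>0).
$$
For $\gamma=1$ it follows by writing $\Delta$ as a determinant of monic Hermite polynomials and using orthogonality. Scaling and analytic continuation give the general case. With $|\gamma_+|=2\tau$ and Lemma 3(b), we get
$$
\frac{I_n}{(2\pi)^m}\longrightarrow g^2(2\tau)^{m^2}J(y,t^*)\,r(u^*)=(2\pi)^m\rho^{m^2}S_m(\xi)\,r(u^*).
$$

The vector $u^*$ has $m$ entries $e^{i\theta}$ and $m$ entries $e^{-i\theta}$. Since $2\cos4\theta=(\lambda_0^2-2)^2-2$,
$$
\sum_{a<b}(u_a^*u_b^*)^2=m^2+\binom m2\,2\cos4\theta=m+\binom m2(\lambda_0^2-2)^2 .
$$
Together with (8), this proves (1).

Finally, the case $m=1$ of (1) gives, locally uniformly in $x\in\mathbb R$,
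$$
D^{(n)}(x)=2\pi\exp\Big\{\frac n2(\lambda_0^2-2)+\frac{\lambda_0x}\rho+\kappa\Big\}(1+o(1)).
$$
Hence $\prod_{a=1}^{2m}\sqrt{D^{(n)}(\xi_a)}=(2\pi)^mA_n(\xi)e^{m\kappa}(1+o(1))$, and (2) follows from (1). ∎

## 6. An independent check of the constant

This section is not part of the proof. For the GUE we have $\kappa=0$, and the classical formula [BH1] states that
$$
\mathbf E\prod_{a=1}^N\det(x_a-W)=\frac{\det[\mathrm{He}_{n+b-1}(x_a)]_{a,b=1}^N}{\Delta(x)},
$$
where $\mathrm{He}_k$ are the monic Hermite polynomials for the weight $e^{-x^2/2}$. At $x=0$, the right side is the determinant of the first $N$ Taylor coefficients of $\mathrm{He}_n,\dots,\mathrm{He}_{n+N-1}$. For even $k$,
$$
\mathrm{He}_k(x)=(-1)^{k/2}(k-1)!!\,\big(1-\tfrac k2x^2+O(x^4)\big),\qquad \mathrm{He}_{k+1}'=(k+1)\mathrm{He}_k .
$$
For even $n$ and $\beta=(n-1)!!$, this gives
$$
\mathbf E(\det W)^2=(n+1)\beta^2,\qquad \mathbf E(\det W)^4=\tfrac13(n+1)^3(n+3)\beta^4 .
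$$
Take $m=2$, $\lambda_0=0$ and $\xi=0$, so that $\rho=1/\pi$. The left side of (2) is then exactly $\pi^2(n+1)(n+3)/(3n^2)$, which tends to $\pi^2/3=S_2(0)$. This agrees with (2) and rules out an additional factor $\pi^{-4}$.
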